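# Deep Neural Networks with Gaussian Weights are Close to Gaussian Processes Exactly When Depth × Samples ≪ Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how wide a deep nonlinear network with Gaussian parameters must be for its outputs on a large data set to be indistinguishable from those of its Gaussian process limit. Consider $L$ hidden layers of width $n$, and $k$ unit inputs whose pairwise inner products are at most $k^{-\eta}$ in absolute value, for some $\eta>0$. We prove that the total variation distance has exact order $\min\{1,Lk/n\}$. This holds at fixed depth for every non-affine Lipschitz activation, and uniformly in the depth for shaped activations such as the shaped ReLU. The constants do not depend on the data or on the input dimension, and $k$ may be any power of that dimension. As an application, for every likelihood, the exact Bayesian posteriors of the network and of the Gaussian process are within $O(Lk/n)$ of each other, on average over labels generated by the model.

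## 1. Introduction

Infinitely wide networks are among the few models of deep learning in which Bayesian inference can be carried out explicitly. Their relevance to actual networks depends on a quantitative question: given the depth and the size of the data set, how large must the width be?

### 1.1. Random neural networks

A fully connected network with independent, suitably scaled Gaussian parameters converges to a Gaussian process as its width $n$ grows [Nea96, Lee18, Mat18]. In this limit the depth $L$ and the number $k$ of inputs are fixed, whereas in applications both are large. Statistical physics predicts that the Gaussian description is valid for $k\ll n$ and fails for $k\asymp n$ [LS21, Pac23]. For very deep networks, the relevant parameter is expected to be $Lk/n$ [HZ23, HZ24].

### 1.2. Our contribution

We prove this prediction for the law of nonlinear networks on incoherent data. The upper and lower bounds match up to constants, without logarithmic losses, in $L$, $k$ and $n$ simultaneously. They are stated in total variation, so they say precisely when some statistical test can tell the network from its limit. For such data, this answers the question on the role of depth and dimension left open by Trevisan [Tre23, Section 1.6].

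### 1.3. Related literature

For fixed $k$ and $L$ the rate of convergence is well understood. Basteri and Trevisan [BT24] obtained $n^{-1/2}$ in Wasserstein distance. Favaro, Hanin, Marinucci, Nourdin and Peccati [FHMNP25] found the optimal rate $1/n$ for one input. This rate was extended to several inputs in [Tre23] for Wasserstein distances, and by Celli and Peccati [CP25] for total variation. Edgeworth corrections are given in [Cel26b, NO26]. The bound in [CP25] involves the squared Hilbert–Schmidt norm of the fluctuation of the covariance, which already has order $k^2/n$, and further constants that depend on $k$. Celli [Cel26a] gives explicit constants for general weights, allowing depths of order $(\log n)^{1/3}$.

For growing $k$, the closest rigorous results concern linear networks. These include the total variation bounds of Li and Woodruff [LW21] for products of Gaussian matrices, and the exact posteriors of Hanin and Zlokapa [HZ23], where $Lk/n$ was identified. Shaped nonlinear networks are studied in [LNR22] for fixed $k$. Their posteriors are computed to first order in $Lk/n$ in [HZ24], at a physics level of rigor and for $k$ below the input dimension, and by Hanin and Jiang [HJ26] starting from the covariance equation of [LNR22]. To our knowledge, the order of the total variation distance for growing $k$ was not known for nonlinear networks, even with one hidden layer.

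### 1.4. A simplified statement of our main results

Given hidden widths $n_1,\dots,n_L$ and $x\in\mathbb R^d$, let
$$z^{(1)}(x)=W^{(1)}x+b^{(1)},\qquad z^{(\ell+1)}(x)=n_\ell^{-1/2}\,W^{(\ell+1)}\sigma\big(z^{(\ell)}(x)\big)+b^{(\ell+1)},$$
with scalar output $f=z^{(L+1)}$. All parameters are independent centered Gaussians. The weights have variance $1$. The biases have variance $b>0$ in the first layer and $b'$ in the others. We consider two families.

* **(A) Standard networks.** The depth $L$ is fixed, $\sigma$ is Lipschitz and not affine, and $b'=b$.
* **(B) Shaped networks.** The depth $L$ is arbitrary, $\sigma(s)=s+L^{-1/2}h(s)$ with $h$ Lipschitz, even and not constant, and $b'=0$.

Family (A) includes ReLU, tanh and GELU. With $h(s)=a|s|$, family (B) is a shaped ReLU as in [LNR22]. Its limiting kernel remains nonlinear as $L\to\infty$. In both cases $G$ denotes the limiting Gaussian process.

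A set $\mathcal X\subset\mathbb R^d$ of $k$ unit vectors is **$\eta$-incoherent** if
$$|\langle x,y\rangle|\le k^{-\eta}\qquad\text{for all distinct }x,y\in\mathcal X .$$
Any finite set of pairwise non-parallel unit vectors is $\eta$-incoherent for some $\eta>0$. For fixed $s$, a sample of $k\le d^s$ uniform points on the sphere is $\frac1{3s}$-incoherent with probability tending to one as $d\to\infty$.

**Theorem 1.1.** *Let $\mathcal X$ be $\eta$-incoherent and let all hidden widths equal $n\ge CL$. Then*
$$c\,\min\Big\{1,\frac{Lk}{n}\Big\}\ \le\ d_{TV}\big(f[\mathcal X],G[\mathcal X]\big)\ \le\ C\,\frac{Lk}{n}.$$
*Moreover $d_{TV}(f[\mathcal X],G[\mathcal X])\ge1-C(n/k)^{1/3}$. The constants $c,C>0$ depend only on $(\eta,b,\sigma,L)$ in case (A), and only on $(\eta,b,h)$ in case (B).*

**Corollary 1.2.** *Let $\mathcal X$ be the union of a training set and a test set. For any likelihood, the posterior laws of $f[\mathcal X]$ and $G[\mathcal X]$ are within $CLk/n$ in total variation, on average over labels generated by either model.*

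More precise versions are Theorem 4.1 and Corollary 5.1.

### 1.5. Comments on the proof technique

Given the hidden layers, the output is Gaussian with a random covariance. We reveal the neurons one at a time, in the spirit of Lindeberg's method (used for non-Gaussian weights in [GKR26]), and replace the covariance by a matrix martingale. The main point is that each of the $Ln$ steps costs only $k/n^2$.

A Hermite expansion bounds the cost of a step by the norm of the *averaged* tensor $\mathbb E[\delta\otimes\delta]$ of the increment $\delta$. This is a second moment computation, analogous to the one for location mixtures in [DWYZ20]. We then show that, after whitening, this norm is smaller than $\mathbb E\|\delta\|^2$ by a factor $k$. To do so we expand the tensor in entrywise powers of the Gram matrix, as is done for kernel matrices in [GMMM21].

We also need the covariance to remain uniformly invertible. Here we adapt the small-ball method [KM15], with a moment estimate of the type in [Taq77] and an averaging argument related to [Oli16].

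### 1.6. Remarks and open questions

1. Incoherence, unit norms and the first-layer bias are all used in the proof. The order of the distance for strongly correlated data remains open.
2. We do not cover unshaped activations at growing depth, where the kernel may degenerate, or the cubic shaping of [HZ24].
3. Corollary 1.2 is an average over labels. It makes no claim for an arbitrary fixed label vector.
4. It would be interesting to identify the limiting likelihood ratio when $Lk/n$ tends to a positive constant.

### 1.7. Structure of the paper

Section 2 collects notation and properties of the limiting kernels. Section 3 contains the estimates for a single neuron. Section 4 proves the main theorem, and Section 5 treats posteriors.

## 2. Notation and basic facts

The constants $c,C$, and those implicit in $\lesssim$ and $O(\cdot)$, have the dependence stated in Theorem 1.1. They may also depend on a noise level $\tau\ge0$ introduced in Section 4. We may assume $\eta\le1/4$. Set
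$$\rho=k^{-\eta},\qquad N=\lceil2/\eta\rceil,\qquad\text{so that }\ \rho^N\le k^{-2}.$$

### 2.1. Tensors

Vectors, matrices and tensors are indexed by $\mathcal X$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the Hilbert–Schmidt norm, $\circ$ for the entrywise product and $\preceq$ for the positive semidefinite order. The all-ones matrix is $\mathbf 1$, and $D_v$ is the diagonal matrix with diagonal $v$.

For $\Lambda$ positive definite, $|\cdot|_\Lambda$ and $\|\cdot\|_\Lambda$ are the same norms computed after applying $\Lambda^{-1/2}$ in every index. If $\Lambda\succeq c\,\mathrm{Id}$, these norms are bounded by a constant times the norms in which $\Lambda^{-1/2}$ is omitted in some or all indices. If $-P\preceq B\preceq P$, then $\|B\|_\Lambda\le\|P\|_\Lambda$.

For a symmetric matrix $E$ let $[E]_{xy}=|E_{xx}|+|E_{xy}|+|E_{yy}|$. For a nonnegative array $U$ let
$$\nu(U)=\Big(k^2\sum_{x,y}U_{xy}^8\Big)^{1/4}.$$
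By the Cauchy–Schwarz inequality,
$$\max U_{xy}^2\le\frac{\nu(U)}{\sqrt k},\qquad\Big(\sum U_{xy}^4\Big)^{1/2}\le\nu(U),\qquad\sum U_{xy}^2\le k\,\nu(U).\tag{2.1}$$

### 2.2. Random variables

We write $\mathcal N(A)$ for the centered Gaussian law with covariance $A$, and set it to a fixed arbitrary law if $A$ is not positive semidefinite. The Hellinger distance is defined by $d_H^2(\mu,\mu')=\int(\sqrt{d\mu}-\sqrt{d\mu'})^2$. It is a metric, its square is jointly convex, and
$$d_{TV}\le d_H,\qquad d_H^2\le2d_{TV},\qquad d_H^2\le\chi^2 .$$

We use the following standard facts.

* *Hypercontractivity* [Jan97]. A polynomial $P$ of degree $m$ in Gaussian variables satisfies $\|P\|_{L^p}\le(p-1)^{m/2}\|P\|_{L^2}$ for $p\ge2$.
* *Paley–Zygmund.* If $\|F\|_{L^4}\le M\|F\|_{L^2}$, then $\mathbb P(|F|\ge\frac12\|F\|_{L^2})\ge1/(2M^4)$.
* *Burkholder.* Martingale differences satisfy $\|\max_t|\sum_{s\le t}d_s|\|_{L^p}\le C_p(\sum_s\|d_s\|_{L^p}^2)^{1/2}$ for $p\ge2$.
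* *Smoothness.* Let $\Phi:\mathbb R^p\to\mathbb R$, $p\le4$, have polynomial growth. Then $A\mapsto\int\Phi\,d\mathcal N(A)$ is smooth on positive definite matrices. On compact sets its derivatives are bounded in terms of the growth of $\Phi$ alone, as one sees by differentiating the density.

### 2.3. Deep neural networks

Let $\Gamma$ be the Gram matrix of $\mathcal X$. For a function $u$ acting componentwise, put $\mathcal M_u(A)=\mathbb E[u(g)u(g)^\top]$ with $g\sim\mathcal N(A)$.

Given the previous layers, the preactivations $g_i\in\mathbb R^{\mathcal X}$ of layer $\ell$ are independent with law $\mathcal N(A_\ell)$, where
$$A_1=b\mathbf 1+\Gamma,\qquad A_{\ell+1}=b'\mathbf 1+\frac1{n_\ell}\sum_{i=1}^{n_\ell}\sigma(g_i)\sigma(g_i)^\top .$$
The output has law $\mathbb E\,\mathcal N(A_{L+1})$. Its limit $G[\mathcal X]$ has law $\mathcal N(K_{L+1})$, where
$$K_1=A_1,\qquad K_{\ell+1}=\mathcal L(K_\ell),\qquad\mathcal L(A)=b'\mathbf 1+\mathcal M_\sigma(A).$$

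**From now on $u=\sigma$ in case (A) and $u=h$ in case (B).** In both cases $u$ is Lipschitz and is not a polynomial. In case (B), parity gives
$$\mathcal L(A)=A+L^{-1}\mathcal M_h(A).\tag{2.2}$$

### 2.4. Infinite-width covariances

Let $\mathcal G=\{\mathrm{Id}\}\cup\{\Gamma^{\circ m}:m\ge0\}$, where $\Gamma^{\circ0}=\mathbf 1$. These matrices are positive semidefinite with unit diagonal, and $\mathcal G$ is closed under $\circ$. Define the reference matrix
$$R=\mathrm{Id}+\sum_{m=0}^{N-1}\Gamma^{\circ m}.$$

A matrix $B$ is *zonal* if its diagonal is a bounded constant and $B_{xy}=F(\Gamma_{xy})$ for $x\neq y$. Here the *profile* $F$ is required to have each derivative bounded by a constant on $[-2^{-\eta},2^{-\eta}]$.

**Lemma 2.1.**

1. *We have $(K_\ell)_{xy}=\kappa_\ell(\Gamma_{xy})$ for a power series $\kappa_\ell$ with nonnegative coefficients, and $\kappa_\ell(0)\ge b$, $\kappa_\ell'(0)\ge c$, $q_\ell:=\kappa_\ell(1)\le C$. Hence $K_\ell$ is zonal, and $q_\ell-|\kappa_\ell(r)|\ge c$ for $|r|\le2^{-\eta}$.*
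2. *Every matrix in $\mathcal G$ is $\preceq2R$. Every zonal $B$ satisfies $-CR\preceq B\preceq CR$ and $|Be_x|_R\lesssim1$.*
3. *We have $\mathcal M_u(K_\ell)\succeq cR$ for all $\ell$, and $K_{\ell+1}-b'\mathbf 1\succeq cR$ for $\ell\ge L/2$.*

*Proof.* (1) Suppose $\kappa_\ell=\kappa_\ell(0)+s^2\psi$, where $s>0$ and $\psi$ has nonnegative coefficients, $\psi(0)=0$ and $\psi(1)=1$. Let $\hat u_j(z)$ be the normalized Hermite coefficients of $t\mapsto u(\sqrt{\kappa_\ell(0)}z+st)$. Mehler's formula gives
$$\mathcal M_u(K_\ell)_{xy}=\sum_{j\ge0}a_j\,\psi(\Gamma_{xy})^j,\qquad a_j=\mathbb E\,\hat u_j(z)^2,\quad z\sim\mathcal N(1).\tag{2.3}$$

Up to scaling, $\hat u_j$ is the $j$-th derivative of a Gaussian convolution of $u$. If it vanished identically, that convolution would be a polynomial, and hence so would $u$. Thus $a_j>0$. Moreover $a_j$ is continuous in $(\kappa_\ell(0),s)\in(0,\infty)^2$.

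In case (A), the claim follows by induction over the finitely many layers. In case (B), (2.2) shows that all coefficients are nondecreasing in $\ell$, and that $q_{\ell+1}\le q_\ell+C(1+q_\ell)/L$. Finally, $q_\ell-|\kappa_\ell(r)|\ge\kappa_\ell'(0)(1-|r|)$.

(2) For $m\ge N$, the off-diagonal absolute row sums of $\Gamma^{\circ m}$ are at most $(k-1)k^{-2}\le1/4$. Hence $\frac12\mathrm{Id}\preceq\Gamma^{\circ m}\preceq2\,\mathrm{Id}$, which gives the first claim.

By Taylor's formula, a zonal matrix is a bounded linear combination of $\mathrm{Id}$ and the $\Gamma^{\circ m}$, $m<N$, up to entries $O(k^{-2})$. So $R^{-1/2}BR^{-1/2}$ has bounded operator norm, and $|Be_x|_R\lesssim|R^{1/2}e_x|=\sqrt{N+1}$.

(3) By (1), $(\kappa_\ell(0),s)$ ranges in a compact subset of $(0,\infty)^2$, and $\psi'(0)\ge c$. For $m\le N$, the coefficient of $\Gamma_{xy}^m$ in (2.3) is at least $a_m\psi'(0)^m\ge c$. Since $\Gamma^{\circ N}\succeq\frac12\mathrm{Id}$, the first claim follows. The second is immediate in case (A), and follows by summing (2.2) in case (B). ∎

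The block of $\mathcal L(A)$ on $\{x,y\}$ depends only on the block of $A$ on $\{x,y\}$. By Lemma 2.1, these blocks of $K_\ell$ have eigenvalues in $[c,C]$. On a neighborhood of fixed size of such blocks we can therefore write
$$\mathcal L=\mathrm{id}+L^{-1}\mathcal P,\qquad\text{with each derivative of }\mathcal P\text{ bounded by a constant.}\tag{2.4}$$
In case (A) this uses that constants may depend on $L$.

Let $J_\ell=D\mathcal L(K_L)\cdots D\mathcal L(K_{\ell+1})$, with $J_L=\mathrm{id}$. This map carries a perturbation of $A_{\ell+1}$ to the output, to first order. By symmetry it has the form
$$J_\ell[B]_{xy}=\alpha_{xy}B_{xy}+\beta_{xy}(B_{xx}+B_{yy}),\qquad\beta_{xx}=0.\tag{2.5}$$
On each block it is a product of $L-\ell$ matrices of the form $\mathrm{id}+O(1/L)$, where the error is $O(1/L)$ in every $C^m$ norm as a function of $\Gamma_{xy}$. Consequently $\alpha$ and $\beta$ are zonal, uniformly in $\ell$. Moreover, the diagonal and the profile of $\alpha$ equal $1+O((L-\ell)/L)$.

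Finally, we call $A$ **$\varepsilon$-close to $K_\ell$** if $A\succeq0$ and $\nu([A-K_\ell])\le\varepsilon$. For $\varepsilon\le1$, (2.1) shows that the entries of $A-K_\ell$ are then at most $\sqrt\varepsilon\,k^{-1/4}\le\rho$ in absolute value.

## 3. Technical results

### 3.1. Gaussian mixtures

**Lemma 3.1.** *Let $\Lambda$ be positive definite and let $\delta$ be a square integrable random symmetric matrix. With a universal constant,*
$$d_H\big(\mathbb E\,\mathcal N(\Lambda+\delta),\mathcal N(\Lambda)\big)\lesssim\|\mathbb E\delta\|_\Lambda+\|\mathbb E[\delta\otimes\delta]\|_\Lambda+\Big(\mathbb E\big[\|\delta\|_\Lambda^2\,1_{\{\|\delta\|_\Lambda>1/2\}}\big]\Big)^{1/2}.$$
*In particular $d_H(\mathcal N(\Lambda+\delta),\mathcal N(\Lambda))\lesssim\|\delta\|_\Lambda$ for deterministic $\delta$.*

*Proof.* We may take $\Lambda=\mathrm{Id}$. Suppose first that $\|\delta\|\le1/2$. The mixture then has a square integrable density with respect to $\mathcal N(\mathrm{Id})$. If $Y$ is distributed as the mixture,
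$$\mathbb E\,e^{\langle v,Y\rangle-|v|^2/2}=\mathbb E\,e^{\langle v,\delta v\rangle/2}.$$
Comparing coefficients, the Hermite tensor of order $2m$ of $Y$ has mean $\frac{(2m)!}{2^mm!}\,\mathrm{Sym}\,\mathbb E\delta^{\otimes m}$, and those of odd order have mean zero. With $\delta'$ an independent copy of $\delta$, Parseval's identity gives
$$\chi^2=\sum_{m\ge1}\binom{2m}{m}4^{-m}\|\mathrm{Sym}\,\mathbb E\delta^{\otimes m}\|^2\le\sum_{m\ge1}\mathbb E\langle\delta,\delta'\rangle^m\le\|\mathbb E\delta\|^2+\tfrac43\,\mathbb E\langle\delta,\delta'\rangle^2 .$$
Note that $\mathbb E\langle\delta,\delta'\rangle^2=\|\mathbb E[\delta\otimes\delta]\|^2$.

In general, replace $\delta$ by $\delta1_{\{\|\delta\|\le1/2\}}$. This does not increase $\mathbb E\langle\delta,\delta'\rangle^2$. It moves the mean of $\delta$, and moves the mixture in $d_H$, by at most a constant times the last term in the statement. The final claim follows since $d_H\le\sqrt2$. ∎

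### 3.2. The contribution of one neuron

For $g\sim\mathcal N(A)$ and $\varphi=\sigma(g)$, set
$$Y=J_\ell[\varphi\varphi^\top]-\mathbb EJ_\ell[\varphi\varphi^\top].\tag{3.1}$$
The tensor $\mathbb E[Y\otimes Y]$ has $k^4$ bounded entries, so the trivial bound on its norm is $k^2$. The next result gains a factor $k$.

**Proposition 3.2.** *Let $A$ be $1$-close to $K_\ell$. Suppose that $\Lambda\succeq c\,\mathrm{Id}$ and $\|R\|_\Lambda\lesssim\sqrt k$. Then:*

1. $\|\mathbb E[Y\otimes Y]\|_\Lambda\lesssim k$;
2. *$\|Y\|_\Lambda\le Ck+Y'$ for some $Y'\ge0$ with $\|Y'\|_{L^p}\le C_p\,k^{1-\eta}$ for every $p\ge1$.*

*Proof of (1).* The trivial bound suffices for bounded $k$, so we assume $k$ is large.

*Step 1: graph tensors.* A *graph tensor* is a tensor of the form
$$\Psi_{x_1x_2x_3x_4}=\prod_{1\le a<a'\le4}H^{aa'}_{x_ax_{a'}},\qquad H^{aa'}\in\mathcal G .$$
We claim that
$$\|\Psi\|_\Lambda\lesssim k,\qquad\|\Psi_{xy\,\cdot\,\cdot}\|_\Lambda\lesssim\sqrt k\quad\text{for all }x,y,\tag{3.2}$$
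and that the second bound holds for any choice of the two frozen indices.

Take six independent vectors $w^{aa'}=w^{a'a}\sim\mathcal N(H^{aa'})$. Let $\chi^a$ be the entrywise product of the three vectors $w^{aa'}$ with $a'\ne a$. Then $\Psi=\mathbb E[\chi^1\otimes\chi^2\otimes\chi^3\otimes\chi^4]$. With tildes denoting an independent copy of the whole family, put $p_a=\langle\chi^a,\Lambda^{-1}\tilde\chi^a\rangle$. Then
$$\|\Psi\|_\Lambda^2=\mathbb E[p_1p_2p_3p_4],\qquad\|\Psi_{xy\,\cdot\,\cdot}\|_\Lambda^2=\mathbb E\big[\chi^1_x\tilde\chi^1_x\,\chi^2_y\tilde\chi^2_y\,p_3\,p_4\big].$$
The covariance of $\chi^a$ belongs to $\mathcal G$, so $\|p_a\|_{L^2}=\|\mathrm{Cov}\,\chi^a\|_\Lambda\le2\|R\|_\Lambda\lesssim\sqrt k$. Each $p_a$ is a Gaussian polynomial of degree six. Hypercontractivity and Hölder's inequality give (3.2).

*Step 2: expansion.* Let $\Theta=\mathbb E[Y\otimes Y]$ and $E=A-K_\ell$. Fix the pattern of coincidences among $x_1,\dots,x_4$. By (2.5), $\Theta_{x_1x_2x_3x_4}$ is a function, depending on the pattern, of two groups of variables: the inner products between the distinct points, and the entries of $E$ on these points. All these variables are at most $\rho$ in absolute value.

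When the variables vanish, the covariance of $g$ on the distinct points is $\kappa_\ell(0)\mathbf 1+(q_\ell-\kappa_\ell(0))\mathrm{Id}\succeq c\,\mathrm{Id}$. So the function is smooth, with bounded derivatives, on a fixed neighborhood of the origin. Expand it to first order in $E$, and expand the resulting coefficients to order $N-1$ in the inner products.

The indicator of the pattern is a product of factors $\mathrm{Id}_{x_ax_{a'}}$ and $1-\mathrm{Id}_{x_ax_{a'}}$. Multiplying by it and summing over patterns gives
$$\Theta_{x_1\dots x_4}=\Psi^0_{x_1\dots x_4}+\sum_{a\le a'}E_{x_ax_{a'}}\Psi^{aa'}_{x_1\dots x_4}+O\Big(k^{-2}+\sum_{a\le a'}E_{x_ax_{a'}}^2\Big).$$
Here $\Psi^0$ and the $\Psi^{aa'}$ are linear combinations of boundedly many graph tensors, with bounded coefficients.

By (3.2), the first term has norm $\lesssim k$. For a term in the sum, freeze two indices that include $a$ and $a'$, and omit $\Lambda^{-1/2}$ in those indices. By (3.2) and (2.1), its squared norm is $\lesssim k\sum_{x,y}[E]_{xy}^2\le k^2$. The remainder has Hilbert–Schmidt norm $\lesssim1+k(\sum_{x,y}[E]_{xy}^4)^{1/2}\lesssim k$.

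*Proof of (2).* By (2.5),
$$J_\ell[\varphi\varphi^\top]=D_\varphi\alpha D_\varphi+D_{\varphi\circ\varphi}\beta+\beta D_{\varphi\circ\varphi}.\tag{3.3}$$
Since $|\beta e_x|_\Lambda^2\le\|R\|_\Lambda|\beta e_x|_R^2\lesssim\sqrt k$, omitting $\Lambda^{-1/2}$ in one index gives
$$\|D_{\varphi\circ\varphi}\beta\|_\Lambda\lesssim k^{1/4}|\varphi\circ\varphi|.\tag{3.4}$$
The right side has $L^p$ norm at most $C_pk^{3/4}$.

Let $\bar g=k^{-1}\sum_xg_x$, $g^\circ_x=g_x-\bar g$ and $\varphi_x^\circ=\varphi_x-\sigma(\bar g)$. Then $|\varphi^\circ|\lesssim|g^\circ|$, and
$$\pm D_\varphi\alpha D_\varphi\preceq CD_\varphi RD_\varphi\preceq2C\sigma(\bar g)^2R+2CD_{\varphi^\circ}RD_{\varphi^\circ}.$$
Bounding the norm of the last matrix by its trace, we get
$$\|D_\varphi\alpha D_\varphi\|_\Lambda\lesssim\sqrt k\,\sigma(\bar g)^2+|g^\circ|^2 .$$

The covariance of $g^\circ$ is the compression of $A-\kappa_\ell(0)\mathbf 1$ to the vectors with zero sum. Its trace is $O(k)$ and its operator norm is $O(1+k\rho)=O(k^{1-\eta})$. We have $|g^\circ|^2\le Ck+2(|g^\circ|-\mathbb E|g^\circ|)^2$, and by Gaussian concentration the last term has $L^p$ norm at most $C_pk^{1-\eta}$.

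Since $\eta\le1/4$, this proves (2) for $J_\ell[\varphi\varphi^\top]$. Its mean therefore has norm $O(k)$, and (2) follows for $Y$. ∎

### 3.3. A small-ball estimate

**Lemma 3.3.** *There are constants $\varepsilon_0\in(0,1]$ and $c>0$ such that, if $A$ is $\varepsilon_0$-close to $K_\ell$ and $g\sim\mathcal N(A)$, then*
$$\mathbb P\big(|\langle v,u(g)\rangle|\ge c|v|\big)\ge c\qquad\text{for every }v .$$

*Proof.* Suppose first that $k\ge k_0$, a large constant. Both $\mathrm{Var}\,\bar g$ and $\mathrm{Cov}(g_x,\bar g)$ equal $\kappa_\ell(0)+O(\rho)$, and $\kappa_\ell(0)\ge b$. Condition on a value of $\bar g$ in $[-1,1]$; this range has probability at least $c$. Then $g_x=m_x+s_xw_x$, where $|m_x|\le2$, $c\le s_x\le C$, and the $w_x$ are jointly Gaussian standard variables with correlations $O(\rho)$.

Write $u(g_x)=P_x+Q_x$, where $P_x$ is the part of Hermite degree less than $N$ in $w_x$. Since $u$ is not a polynomial, compactness in $(m_x,s_x)$ gives $\|Q_x\|_{L^2}\ge c$. Also $\|Q_x\|_{L^6}\le C$.

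The projection of $w_x$ on the span of at most three other $w_y$ has standard deviation $O(\rho)$. By Mehler's formula, the conditional expectation of $Q_x$ given those variables has $L^2$ norm $O(\rho^N)=O(k^{-2})$. So a product of two or four $Q$'s in which some index occurs exactly once has expectation $O(k^{-2})$. Since $\sum|v_x|\le\sqrt k|v|$, the sum $F_Q=\sum v_xQ_x$ satisfies
$$\mathbb EF_Q^2\ge(c-C/k)|v|^2,\qquad\mathbb EF_Q^4\lesssim|v|^4 .$$

The sum $F_P=\sum v_xP_x$ is orthogonal to $F_Q$, and $\|F_P\|_{L^4}\le3^{N/2}\|F_P\|_{L^2}$. Hence $F=F_P+F_Q$ satisfies $\|F\|_{L^2}\ge c|v|$ and $\|F\|_{L^4}\lesssim\|F\|_{L^2}$. The Paley–Zygmund inequality concludes.

If $k<k_0$, then $\|\langle v,u(g)\rangle\|_{L^4}\lesssim|v|$ trivially. For small $\varepsilon_0$, Lemma 2.1(3) and continuity give $\mathcal M_u(A)\succeq c\,\mathrm{Id}$. We conclude in the same way. ∎

## 4. Main result

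We allow unequal widths and observation noise. Fix $\tau\ge0$ and set
$$S=\sum_{\ell=1}^L\frac1{n_\ell},\qquad\mu=\mathbb E\,\mathcal N(A_{L+1}+\tau^2\mathrm{Id}),\qquad\Lambda_0=K_{L+1}+\tau^2\mathrm{Id},\qquad\gamma=\mathcal N(\Lambda_0).$$
By Lemma 2.1, $cR\preceq\Lambda_0\preceq CR$.

**Theorem 4.1.** *Let $\mathcal X$ be $\eta$-incoherent, and consider a network of type (A) or (B).*

1. *For all widths, $d_{TV}(\mu,\gamma)\le d_H(\mu,\gamma)\le CkS$.*
2. *If all hidden widths equal $n\ge CL$, then $d_{TV}(\mu,\gamma)\ge c\min\{1,Lk/n\}$.*
3. *If $\tau=0$, then $d_{TV}(\mu,\gamma)\ge1-C(n_L/k)^{1/3}$.*

Theorem 1.1 is the case $\tau=0$. Part (1) is trivial unless $kS$ is small. Until Step 4 of Section 4.4 we assume $kS\le c_1$, for a sufficiently small constant $c_1$.

### 4.1. Revealing the neurons

Number the hidden neurons $t=1,\dots,T$, layer by layer. Let $\ell(t)$ be the layer of neuron $t$, let $g_t$ be its preactivation, and put $\varphi_t=\sigma(g_t)$. Let $\mathcal F_t$ be generated by $g_1,\dots,g_t$. Define the martingale differences
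$$\xi_t=\frac1{n_{\ell(t)}}\Big(\varphi_t\varphi_t^\top-\mathcal M_\sigma(A_{\ell(t)})\Big),$$
and the partially revealed covariances
$$A_1^t=K_1,\qquad A^t_{\ell+1}=\mathcal L(A^t_\ell)+\sum_{s\le t,\ \ell(s)=\ell}\xi_s .$$
Thus $A^0_\ell=K_\ell$, and $A^t_\ell=A_\ell$ once layers $1,\dots,\ell-1$ are fully revealed. If $j$ neurons of layer $\ell$ are revealed at time $t$, then
$$A^t_{\ell+1}=b'\mathbf 1+\frac1{n_\ell}\sum_{s\le t,\ \ell(s)=\ell}\varphi_s\varphi_s^\top+\Big(1-\frac j{n_\ell}\Big)\mathcal M_\sigma(A^t_\ell)\ \succeq\ 0.\tag{4.1}$$

We compare the output covariance with the martingale
$$\Lambda_t=\Lambda_0+\sum_{s\le t}J_{\ell(s)}[\xi_s].$$
The errors are measured by
$$U_t(x,y)=\max_{s\le t}\,[\xi_1+\dots+\xi_s]_{xy},\qquad V_t=\nu(U_t).$$
Let $\varepsilon>0$ be a small constant, subject to finitely many requirements below. Let $\zeta_0$ be the first time at which $V_t>\varepsilon$.

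**Lemma 4.2.** *For $t<\zeta_0$, each $A^t_\ell$ is $C\varepsilon$-close to $K_\ell$, and*
$$\|A^t_{L+1}+\tau^2\mathrm{Id}-\Lambda_t\|\le CV_t,\qquad\|\Lambda_t-\Lambda_0\|^2\le CkV_t,\tag{4.2}$$
*with $C$ independent of $\varepsilon$. Moreover $\mathbb EV_{\zeta_0\wedge T}^4\lesssim(kS)^4$.*

*Proof.* Let $E_\ell=A^t_\ell-K_\ell$. By (2.4),
$$E_\ell=\sum_{s\le t,\ \ell(s)<\ell}\xi_s+\frac1L\sum_{j<\ell}\big(\mathcal P(K_j+E_j)-\mathcal P(K_j)\big).$$
On each block, the discrete Gronwall inequality gives $[E_\ell]\le CU_t\le C\sqrt\varepsilon$. For small $\varepsilon$, this also shows inductively that the blocks stay in the region where (2.4) holds. The first claim follows.

Taylor's formula now gives
$$E_{\ell+1}=D\mathcal L(K_\ell)[E_\ell]+\sum_{s\le t,\ \ell(s)=\ell}\xi_s+r_\ell,\qquad[r_\ell]\lesssim U_t^2/L .$$
Therefore $E_{L+1}=\Lambda_t-\Lambda_0+\sum_\ell J_\ell[r_\ell]$, and the last sum is $O(U_t^2)$ entrywise. Together with (2.1), this gives (4.2).

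On $\{t\le\zeta_0\}$, the matrix $A_{\ell(t)}=A^{t-1}_{\ell(t)}$ has bounded diagonal. The entries of $\xi_t$ then have conditional $L^8$ norm $O(1/n_{\ell(t)})$. Burkholder's inequality yields $\mathbb E\,U_{\zeta_0\wedge T}(x,y)^8\lesssim S^4$. Summing over $x,y$ proves the last claim. ∎

We take $\varepsilon$ so small that $C\varepsilon\le\varepsilon_0$. Then Proposition 3.2 and Lemma 3.3 apply to every $A_\ell^t$ with $t<\zeta_0$.

### 4.2. Non-degeneracy at finite width

**Lemma 4.3.** *There is a constant $c_0>0$, independent of $\varepsilon$, such that*
$$\mathbb P\big(\lambda_{\min}(A^t_{L+1})<c_0\ \text{for some }t<\zeta_0\big)\le4e^{-c/S}.$$

*Proof.* Fix $v$ with $|v|\ge1/2$. By Lemma 3.3 there is a constant $c_*\in(0,1]$ such that
$$\mathbb E\min\{\langle v,u(g)\rangle^2,1/2\}\ge c_*\tag{4.3}$$
whenever the covariance of $g$ is $\varepsilon_0$-close to some $K_\ell$. We construct a martingale $M_t$, started at $0$ and stopped at $\zeta_0$, such that
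$$\langle v,A^t_{L+1}v\rangle\ge c_*+M_t\qquad\text{for }t<\zeta_0 .\tag{4.4}$$

*Case (A).* Let $X_t=\min\{\langle v,\varphi_t\rangle^2,1/2\}$. Let the increments of $M$ be $(X_t-\mathbb E[X_t|\mathcal F_{t-1}])/n_L$ in the last layer, and zero before. Then (4.4) follows from (4.1) and (4.3).

*Case (B).* Write $\langle v,\varphi_t\rangle=a+w$, where $a=\langle v,g_t\rangle$ and $w=L^{-1/2}\langle v,h(g_t)\rangle$. Put
$$X_t=\min\{(a+w)^2,\ (2|a|+1)^2\}.$$
Since $h$ is even, $(a,w)$ and $(-a,w)$ have the same conditional law. If $|w|\le|a|+1$, the average of $X_t$ over the two signs is $a^2+w^2$. Otherwise it is at least $\frac12(2|a|+1)^2\ge a^2+\frac12$. So by (4.3), in layer $\ell$,
$$m_\ell:=\mathbb E[X_t|\mathcal F_{t-1}]\ge\langle v,A_\ell v\rangle+c_*/L .$$

Define recursively $y_1=0$ and
$$\omega_\ell=\frac{y_\ell+c_*/L}{m_\ell},\qquad y_{\ell+1}=\frac1{n_\ell}\sum_{\ell(t)=\ell}\omega_\ell X_t .$$
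By induction, $y_\ell\le\langle v,A_\ell v\rangle$ and $\omega_\ell\le1$. Let $M$ have increments $\omega_\ell(X_t-m_\ell)/n_\ell$ in layer $\ell$. Then $y_\ell-c_*(\ell-1)/L$ is the value of $M$ at the end of layer $\ell-1$.

For $t$ in layer $\ell$, (4.1) gives $\langle v,A^t_{\ell+1}v\rangle\ge c_*\ell/L+M_t$. By (2.2) and (4.3), each remaining layer adds at least $c_*/L$. This proves (4.4).

Moreover $0\le\omega_\ell X_t\le8\omega_\ell a^2+2$. The variable $\sqrt{\omega_\ell}\,a$ is conditionally Gaussian with variance at most $y_\ell+c_*/L$. This variance is at most $3$ as long as $|M|$ has not exceeded $c_*/2$.

*Both cases.* Until $|M|$ exceeds $c_*/2$, the increments in layer $\ell$ satisfy
$$\mathbb E\big[e^{\lambda(M_t-M_{t-1})}\,\big|\,\mathcal F_{t-1}\big]\le e^{C\lambda^2/n_\ell^2}\qquad\text{for }|\lambda|\le cn_\ell .$$
Take $|\lambda|$ to be a small multiple of $1/S$, noting that $1/S\le\min_\ell n_\ell$. The maximal inequality for nonnegative supermartingales gives
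$$\mathbb P\big(\langle v,A^t_{L+1}v\rangle<c_*/2\ \text{for some }t<\zeta_0\big)\le2e^{-c/S}.\tag{4.5}$$

It remains to treat all $v$ at once. For $t<\zeta_0$ we have $\mathrm{tr}A^t_{L+1}\le C_0k$. Let $c_0=c_*/8$, and choose $r\le1/2$ with $16C_0r^2\le c_*$. Suppose that $\langle v_0,A^t_{L+1}v_0\rangle<c_0$ for some unit vector $v_0$.

By Markov's inequality, at least half of the points $v_1$ in the ball of radius $r$ satisfy $\langle v_1,A^t_{L+1}v_1\rangle\le2C_0r^2$. For these points, $v=v_0+v_1$ satisfies $1/2\le|v|\le2$ and $\langle v,A^t_{L+1}v\rangle<c_*/2$. Integrating (4.5) over $\{1/2\le|v|\le2\}$, we bound the probability in the statement by $4(2/r)^ke^{-c/S}$. Since $kS\le c_1$, the factor $(2/r)^k$ is absorbed by halving $c$. ∎

Let $\zeta$ be the first time at which $V_t>\varepsilon$ or $\lambda_{\min}(A^t_{L+1})<c_0$, and let $\Omega=\{\zeta>T\}$. By Lemmas 4.2 and 4.3,
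$$\mathbb P(\Omega^c)\lesssim(kS)^4.\tag{4.6}$$
For small $\varepsilon$, (4.2) and the bound $R\preceq C\Lambda_0$ give, for $t<\zeta$,
$$\Lambda_t\succeq\tfrac{c_0}2\,\mathrm{Id},\qquad\|R\|_{\Lambda_t}\lesssim\|\Lambda_0\|_{\Lambda_t}\lesssim\sqrt k+\|\Lambda_t-\Lambda_0\|\lesssim\sqrt k.\tag{4.7}$$

### 4.3. The upper bound

Let $\mu_t=\mathbb E\,\mathcal N(\Lambda_{t\wedge\zeta})$, so that $\mu_0=\gamma$. Fix $t$, put $\ell=\ell(t)$, and condition on $\mathcal F_{t-1}$ on the event $\{t\le\zeta\}$. The increment $\delta=\Lambda_t-\Lambda_{t-1}$ is centered and equals $Y/n_\ell$, with $Y$ as in (3.1) for $A=A_\ell$.

By (4.7), Proposition 3.2 applies with $\Lambda=\Lambda_{t-1}$. Its first part gives
$$\|\mathbb E[\delta\otimes\delta]\|_\Lambda\lesssim k/n_\ell^2 .$$
In its second part we have $Ck/n_\ell\le1/4$, because $kS\le c_1$. So $\|\delta\|_\Lambda>1/2$ forces $Y'/n_\ell>1/4$ and $\|\delta\|_\Lambda\le2Y'/n_\ell$. With $p=4/\eta$, and using $k\le n_\ell$,
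$$\mathbb E\big[\|\delta\|_\Lambda^2\,1_{\{\|\delta\|_\Lambda>1/2\}}\big]\lesssim\mathbb E(Y'/n_\ell)^p\lesssim(k^{1-\eta}/n_\ell)^p\le n_\ell^{-4}.$$

Lemma 3.1 and the joint convexity of $d_H^2$ yield $d_H(\mu_t,\mu_{t-1})\lesssim k/n_\ell^2$. Summing over all neurons,
$$d_H(\mu_T,\gamma)\lesssim\sum_\ell n_\ell\,\frac{k}{n_\ell^2}=kS .$$
Finally, convexity, (4.2), (4.7) and the last claim of Lemma 3.1 give
$$d_H^2(\mu,\mu_T)\lesssim\mathbb P(\Omega^c)+\mathbb E[V_T^2\,1_\Omega]\lesssim(kS)^2 .$$
This proves Theorem 4.1(1). ∎

### 4.4. The lower bounds

For part (2), all widths equal $n$, so $S=L/n$. Write $\|\cdot\|_0=\|\cdot\|_{\Lambda_0}$. In Steps 1–3 we assume that either $k=1$ or $k\ge k_1$, a large constant.

*Step 1: the last layers fluctuate.* Choose a constant $c_2\in(0,1/2]$ such that the diagonal and the profile of $\alpha$ in (2.5) are at least $1/2$ whenever $L-\ell\le c_2L$. We claim that for these $\ell$, and for $A$ that is $C\varepsilon$-close to $K_\ell$,
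$$\mathbb E\|Y\|_0^2\ge ck^2.\tag{4.8}$$

For $k=1$ this amounts to $\mathrm{Var}(\sigma(g)^2)\ge c$. The function $\sigma^2$ is not constant, so the bound follows by compactness in the variance of $g$ and, in case (B), in $L^{-1/2}\in[0,1]$.

For large $k$, let $\alpha_0\ge1/2$ be the value of the profile of $\alpha$ at zero. The off-diagonal entries of $\alpha-\alpha_0\mathbf 1$ are $O(\rho)$. By (3.3) and (3.4),
$$\mathbb E\big\|J_\ell[\varphi\varphi^\top]-\alpha_0\varphi\varphi^\top\big\|_0\lesssim k\rho+k^{3/4}\lesssim k^{1-\eta}.$$
By (2.4) and (2.1), $\mathbb E[\varphi\varphi^\top]$ differs from $K_{\ell+1}-b'\mathbf 1$ by $O(\sqrt{\varepsilon k})$ in Hilbert–Schmidt norm. Lemma 2.1 then gives $\|\mathbb E[\varphi\varphi^\top]\|_0\lesssim\sqrt k$ and
$$\mathbb E\|\varphi\varphi^\top\|_0=\mathrm{tr}\big(\Lambda_0^{-1}\mathbb E[\varphi\varphi^\top]\big)\ge(c-C\sqrt\varepsilon)\,k .$$
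For small $\varepsilon$, we obtain $\mathbb E\|Y\|_0\ge ck-Ck^{1-\eta}$. This proves (4.8) for $k\ge k_1$.

*Step 2: the whitened covariance.* Define
$$\Delta=1_\Omega\,\Lambda_0^{-1/2}(A_{L+1}-K_{L+1})\Lambda_0^{-1/2}.$$
We claim that
$$\mathbb E\|\Delta\|^2\ge ck^2S,\qquad\|\Delta\|^2\lesssim k,\qquad\|\mathrm{tr}\,\Delta\|_{L^8}\lesssim\sqrt k.\tag{4.9}$$

Let $B=\Lambda_{\zeta\wedge T}-\Lambda_0$. On $\Omega$ we have $A_{L+1}-K_{L+1}=B+B'$ with $\|B'\|\lesssim V_T\le\varepsilon$. The second claim is then immediate from (4.2).

Orthogonality of martingale increments and (4.8), applied to at least $c_2Ln$ neurons, give $\mathbb E\|B\|_0^2\ge ck^2S$. Burkholder's inequality, applied entrywise, gives $\mathbb E\|B\|^4\lesssim(k^2S)^2$. By (4.6) and Lemma 4.2,
$$\mathbb E\big[\|B\|_0^2\,1_{\Omega^c}\big]\lesssim k^2S\,(kS)^2,\qquad\mathbb E\big[\|B'\|_0^2\,1_\Omega\big]\lesssim k^2S\cdot S .$$
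For small $c_1$ this proves the first claim.

For the third claim, Lemma 2.1(2) gives $\pm D_\varphi\alpha D_\varphi\preceq CD_\varphi RD_\varphi$ and $|\langle\beta e_x,\Lambda_0^{-1}e_x\rangle|\lesssim1$. By (3.3),
$$\big|\mathrm{tr}\big(\Lambda_0^{-1}J_\ell[\varphi\varphi^\top]\big)\big|\lesssim|\varphi|^2 .$$
So $\mathrm{tr}(\Lambda_0^{-1}B)$ is a sum of martingale differences with $L^8$ norm $O(k/n)$. Its $L^8$ norm is therefore $O(k\sqrt S)=O(\sqrt k)$. Also $|\mathrm{tr}(\Lambda_0^{-1}B')|\le\sqrt k\,\|B'\|_0\lesssim\sqrt k$ on $\Omega$.

*Step 3: a test statistic.* Apply $\Lambda_0^{-1/2}$ to both laws, so that $\gamma=\mathcal N(\mathrm{Id})$. Let $\tilde\mu=\mathbb E\,\mathcal N(\mathrm{Id}+\Delta)$. By (4.6) and part (1),
$$d_{TV}(\mu,\tilde\mu)\lesssim(kS)^4,\qquad d_H(\tilde\mu,\gamma)\lesssim kS .$$

For $y\in\mathbb R^{\mathcal X}$ put $Q=|y|^2-k$ and $\Phi=(Q^2-4Q-2k)/k$. Under $\mathcal N(\mathrm{Id}+\Delta)$, the variable $Q$ has mean $\mathrm{tr}\,\Delta$ and variance $2k+4\,\mathrm{tr}\,\Delta+2\|\Delta\|^2$. Hence $\int\Phi\,d\gamma=0$, whereas
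$$\int\Phi\,d\tilde\mu=\frac{2\,\mathbb E\|\Delta\|^2+\mathbb E(\mathrm{tr}\,\Delta)^2}{k}\ge ckS .$$

Hypercontractivity, applied conditionally on $\Delta$, and (4.9) give $\int Q^8\,d(\tilde\mu+\gamma)\lesssim k^4$. So $\int\Phi^4\,d(\tilde\mu+\gamma)\lesssim1$. Split the integral at $|\Phi|=M$, and use the Cauchy–Schwarz inequality on $\{|\Phi|>M\}$. This gives
$$ckS\le\int\Phi\,d(\tilde\mu-\gamma)\le2M\,d_{TV}(\tilde\mu,\gamma)+\frac CM\,d_H(\tilde\mu,\gamma).$$
Taking $M$ to be a large constant, we get $d_{TV}(\tilde\mu,\gamma)\ge ckS$. For small $c_1$, it follows that $d_{TV}(\mu,\gamma)\ge ckS$.

*Step 4: general $k$.* We now drop the restrictions on $k$ and assume only $S\le c_1$. Subsets of $\mathcal X$ are again $\eta$-incoherent, and taking marginals cannot increase $d_{TV}$. Let $k_*=\min\{k,\lfloor c_1/S\rfloor\}\ge1$. Apply Step 3 to a subset of size $k_*$ if $k_*\ge k_1$, and to a single input otherwise. In either case
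$$d_{TV}(\mu,\gamma)\ge c\,k_*S/k_1\ge c\min\{1,kS\}.$$
This proves Theorem 4.1(2).

*Proof of Theorem 4.1(3).* Given the hidden layers, $f[\mathcal X]$ is a linear function of a standard Gaussian vector of dimension $m\in\{n_L,n_L+1\}$. In polar coordinates, $|f[\mathcal X]|^2_{\Lambda_0}$ is thus a $\chi^2_m$ variable times an independent factor. The density of $\log\chi_m^2$ is bounded by $C\sqrt m$.

For $s\le1/2$, the event $\{|\,|y|_{\Lambda_0}^2/k-1|\le s\}$ therefore has $\mu$-probability at most $Cs\sqrt{n_L}$. By Chebyshev's inequality, it has $\gamma$-probability at least $1-2/(ks^2)$. For $k\ge8$ take $s=(k\sqrt{n_L})^{-1/3}$. For $k<8$ the claim is trivial. ∎

## 5. Application to exact Bayesian posterior bounds

Let $\mathcal X=\mathcal D\cup\mathcal T$ consist of training and test inputs. A *likelihood* is a measurable family of probability densities $p(y\,|\,z)$ for the labels $y$, with respect to a fixed $\sigma$-finite measure, indexed by $z\in\mathbb R^{\mathcal D}$. This covers regression, classification and count data, and no regularity is required. The model evidences are
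$$Z_f(y)=\mathbb E\,p(y\,|\,f[\mathcal D]),\qquad Z_G(y)=\mathbb E\,p(y\,|\,G[\mathcal D]).$$
Let $\pi_f(\cdot|y)$ and $\pi_G(\cdot|y)$ be the posterior laws of $f[\mathcal X]$ and $G[\mathcal X]$, defined arbitrarily where the evidence vanishes.

**Corollary 5.1.** *Let $\mathcal X$ be $\eta$-incoherent, and consider a network of type (A) or (B).*

1. *For every likelihood, if $y$ has density $Z_G$ or $Z_f$, then*
$$\mathbb E\,d_{TV}\big(\pi_f(\cdot|y),\pi_G(\cdot|y)\big)\le C\,|\mathcal X|\sum_{\ell=1}^L\frac1{n_\ell}.$$
*The constant does not depend on the likelihood.*
2. *Let all hidden widths equal $n\ge CL$, and let the likelihood be Gaussian with noise variance $\tau^2>0$. If $y$ has density $Z_G$, then*
$$c\min\Big\{1,\frac{L|\mathcal D|}n\Big\}\le\mathbb E\,\Big|\frac{Z_f(y)}{Z_G(y)}-1\Big|\le C\,\frac{L|\mathcal D|}n .$$

*Proof.* (1) Let $\epsilon=d_{TV}(f[\mathcal X],G[\mathcal X])$. The two joint laws of outputs and labels arise from the priors through the same Markov kernel. They are therefore at total variation distance $\epsilon$, and the two laws of the labels are at distance at most $\epsilon$. We have
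$$Z_G(\pi_f-\pi_G)=(Z_f\pi_f-Z_G\pi_G)+(Z_G-Z_f)\pi_f .$$
Taking total variation norms and integrating in $y$ gives $\mathbb E\,d_{TV}(\pi_f,\pi_G)\le2\epsilon$ when $y$ has density $Z_G$. The other case is symmetric. Now apply Theorem 4.1(1) with $\tau=0$.

(2) The expectation equals $\int|Z_f-Z_G|=2d_{TV}(\mu,\gamma)$, where $\mu$ and $\gamma$ are the laws of Section 4 for the input set $\mathcal D$. Apply Theorem 4.1(1) and (2). ∎

Part (1) contains Corollary 1.2. By part (2), the Gaussian process gives the asymptotically correct model evidence for regression, in this average sense, if and only if $L|\mathcal D|/n\to0$.
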